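\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{S^{N-1}_+}
\newcommand{\dive}{\operatorname{div}}

\title{A short proof of the classification of isolated boundary
singularities for $-\Delta u=u^q$\\[2mm]
\large Une d\'emonstration courte de la classification des
singularit\'es isol\'ees au bord pour $-\Delta u=u^q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bidaut-V\'eron, Ponce and V\'eron classified the isolated boundary
singularities of nonnegative solutions of $-\Delta u=u^q$ in a smooth
domain of $\RR^N$, for $q\ge\frac{N+1}{N-1}$, $q\ne\frac{N+2}{N-2}$,
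under the scale-invariant upper bound. We give a short and complete
proof of their theorem. Removability and the logarithmic behavior at
$q=\frac{N+1}{N-1}$ both follow from one alternative, obtained by
maximizing the quotient of $u$ by a weight with a corner. Uniqueness
and non-existence of the angular profile both follow from one
differential identity.

\medskip
\noindent\textbf{R\'esum\'e.}
Nous donnons une d\'emonstration courte et compl\`ete du th\'eor\`eme
de Bidaut-V\'eron, Ponce et V\'eron sur les singularit\'es isol\'ees au
bord pour $-\Delta u=u^q$. Elle repose sur un argument de maximum \`a
poids et sur une seule identit\'e diff\'erentielle.
\end{abstract}

\section*{Version fran\c{c}aise abr\'eg\'ee}

Le but de cette Note est de red\'emontrer le
Th\'eor\`eme~\ref{main}, d\^u \`a Bidaut-V\'eron, Ponce et V\'eron,
ainsi que les Th\'eor\`emes~\ref{profile} et~\ref{unique} dont il
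d\'epend. L'identit\'e \eqref{id} fournit \`a la fois l'unicit\'e du
profil $\omega_0$ et sa non-existence pour $q\ge q_3$. L'argument
d'\'energie habituel ram\`ene alors le probl\`eme au cas o\`u
$|x|^{2/(q-1)}u(x)\to0$. On maximise ensuite $u(x)/g(|x|/r)$, avec
$g(\tau)=\max\{\tau^{1/2},\tau^{1/2-N}\}$. Si $u$ ne tend pas vers
$0$, le maximum est atteint exactement sur la sph\`ere $|x|=r$ pour
$r$ petit, et les dilat\'ees normalis\'ees de $u$ convergent vers le
noyau de Poisson. Cela impose $q=q_1$, et la formule de Green donne le
facteur logarithmique avec sa constante.

\section{Introduction and main results}

Throughout this Note, $N\ge4$, $q>1$, and $\Omega\subset\RR^N$ is a
smooth open set whose boundary contains $0$, with inner unit normal
$e_1$ at that point. We consider functions
$u\in C^2(\Omega)\cap C(\overline\Omega\setminus\{0\})$ such that
\begin{equation}\label{pb}
-\Delta u=u^q\ \text{ and }\ u\ge0\quad\text{in }\Omega,\qquad
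u=0\quad\text{on }\partial\Omega\setminus\{0\}.
\end{equation}
Their behavior at $0$ was described by Bidaut-V\'eron, Ponce and
V\'eron in \cite{BPV1}, with detailed proofs in \cite{BPV2}. The three
theorems below are theirs. Our purpose is to reach the last one, which
is the main result, by a simpler route.

Put $m=2/(q-1)$. The exponents
\[
q_1=\frac{N+1}{N-1},\qquad q_2=\frac{N+2}{N-2},\qquad
q_3=\frac{N+1}{N-3}
\]
correspond to $m=N-1$, $m=\frac{N-2}2$ and $m=\frac{N-3}2$. For
$q<q_1$ we refer to \cite{BVi}, and for interior singularities to
\cite{Av,BV,GS}.

Write $\RR^N_+=\{x_1>0\}$ and $\Sp=S^{N-1}\cap\RR^N_+$, and let
$\Delta'$ be the Laplace--Beltrami operator of the sphere. The
homogeneous solutions $|x|^{-m}\omega(x/|x|)$ in the half-space are
given by
\begin{equation}\label{omega}
-\Delta'\omega=\ell\omega+\omega^q\quad\text{in }\Sp,\qquad
\omega=0\quad\text{on }\partial\Sp,\qquad\text{where }\ell=m(m+2-N).
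\end{equation}

\begin{theorem}\label{profile}
Problem \eqref{omega} has a positive solution if and only if
$q_1<q<q_3$. This solution, denoted by $\omega_0$, is unique.
\end{theorem}

Uniqueness does not depend on the value of the linear coefficient.

\begin{theorem}\label{unique}
Let $1<q\le q_3$ and $\lambda\in\RR$. Any two positive solutions of
\begin{equation}\label{lambda}
-\Delta'v=\lambda v+v^q\quad\text{in }\Sp,\qquad
v=0\quad\text{on }\partial\Sp
\end{equation}
coincide.
\end{theorem}

From now on $u$ is extended by zero outside $\overline\Omega$, and
$\omega_0$ by zero outside $\Sp$. We set
$\sigma_1^+=\max\{\sigma_1,0\}$ and $B_r=\{|x|<r\}$.

\begin{theorem}\label{main}
Suppose that $q\ge q_1$, $q\ne q_2$, and that $u$ satisfies \eqref{pb}
and, for some $C,a>0$,
\begin{equation}\label{bound}
u(x)\le C|x|^{-m}\quad\text{in }\Omega\cap B_a .
\end{equation}
Then one of the following holds as $r\to0$, uniformly in
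$\sigma\in S^{N-1}$:
\begin{itemize}
\item[$(i)$] $u(r\sigma)\to0$, so that $u$ extends continuously to $0$;
\item[$(ii)$] $q_1<q<q_3$ and $r^m u(r\sigma)\to\omega_0(\sigma)$;
\item[$(iii)$] $q=q_1$ and
$r^{N-1}\big(\log\frac1r\big)^{\frac{N-1}2}u(r\sigma)\to k_N\sigma_1^+$,
where
\[
k_N=\Big(\frac{N(N-1)I_1}{2I_2}\Big)^{\frac{N-1}2},\qquad
I_1=\int_{\Sp}\sigma_1^2\,d\sigma,\qquad
I_2=\int_{\Sp}\sigma_1^{\frac{2N}{N-1}}\,d\sigma .
\]
\end{itemize}
In particular, only $(i)$ can occur when $q\ge q_3$.
\end{theorem}

\begin{remark}
For $q<q_2$, assumption \eqref{bound} always holds \cite{BPV1,BPV2}.
That estimate is a separate result, which we neither use nor reprove.
For the exponent $q_2$, see \cite{X}. Singular solutions are
constructed in \cite{DMP} and, recently, in \cite{AKW,SZ}.
\end{remark}

As in \cite{BPV1}, we begin with the energy argument of \cite{BV,GS},
which shows that $r^mu(r\,\cdot)$ tends to $\omega_0$ or to $0$. The
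main simplification concerns the limit $0$. There the proof of
\cite{BPV1} uses a linearization argument if $q>q_1$. If $q=q_1$, it
goes through a sharp decay estimate for a spherical mean, the boundary
Harnack inequality, a second limit set, a decay rate for the higher
modes, and a second order differential equation. We replace all of
these by Proposition~\ref{alt} and one application of Green's formula.
The proposition needs only local gradient estimates and spherical
harmonics, and it applies directly to a curved boundary.

On the hemisphere, \cite{BPV1,BPV2} use an integral Poho\v zaev
identity for non-existence. For uniqueness they use another identity,
of Kwong--Li type \cite{KL}, together with a shooting argument that
controls the number of intersections. We observe that the second
identity also gives non-existence, because its coefficient contains
the factor $q-q_3$ when $\lambda=\ell$. To avoid shooting we use the
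comparison function of Shioji and Watanabe \cite{SW1,SW2}; the proof
of Theorem~\ref{unique} below is their argument, written out for
\eqref{lambda}.

\begin{remark}
Rescaling at a point where a weighted supremum is attained is a
familiar device \cite{PR,PQS}, and the supremum we use resembles the
frequency envelopes of \cite{T}. The step we have not met elsewhere is
that the corner of the weight forces this point onto a prescribed
sphere. This yields compactness at every scale, which is usually drawn
from a Harnack inequality, as in \cite{Pi,XY}. Harmonic blow-up limits
are combined with the evolution of a mass in \cite{CR}, to find a
logarithmic rate at an interior point. Dong and Ma \cite{DM} treat the
inequality $0\le-\Delta u\le u^{q_1}$ in the half-space by potential
theory and obtain a logarithmic lower bound.
\end{remark}

\section{Proofs}

By standard elliptic regularity \cite{GT}, solutions of \eqref{lambda}
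are $C^2$ up to the boundary, and so are solutions of \eqref{pb} away
from $0$. We first recall the symmetry of positive solutions of
\eqref{lambda} (see \cite{Pa}), with a proof by moving planes in the
manner of \cite{BN}.

\begin{lemma}\label{sym}
A positive solution $v$ of \eqref{lambda} is a nonincreasing function
of $\theta=\arccos\sigma_1$.
\end{lemma}

\begin{proof}
Fix a unit vector $\xi\perp e_1$ and let $\varphi\in(0,\pi)$ be the
polar angle of $(\sigma\cdot\xi,\sigma_1)$. For $0<\tau<\pi/2$, let
$R_\tau$ be the reflection $\varphi\mapsto2\tau-\varphi$, and put
$h_\tau=v\circ R_\tau-v$ on the lune $L_\tau=\{0<\varphi<\tau\}$. On
$\partial L_\tau$ this function is nonnegative and not identically
zero. Moreover $|\Delta'h_\tau|\le C|h_\tau|$, with $C$ independent of
$\tau$. Testing with the negative part gives
$\|h_\tau^-\|_{H^1}\le C\|h_\tau^-\|_{L^2}$. By the Sobolev and
H\"older inequalities, the set $\{h_\tau<0\}$ is therefore empty
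whenever its measure is below a fixed positive constant.

Thus $h_\tau\ge0$ for small $\tau$. This property is closed in $\tau$.
It is also open: it implies $h_\tau>0$ in $L_\tau$ by the strong
maximum principle, so $\{h_{\tau'}<0\}$ has small measure for $\tau'$
near $\tau$. Hence it holds for all $\tau$. Letting $\tau\to\pi/2$ and
using both $\xi$ and $-\xi$, we see that $v$ is even with respect to
$\xi^\perp$. As $\xi$ is arbitrary, $v=v(\theta)$. On the great circle
through $\xi$ and $e_1$, the inequalities $h_\tau\ge0$ give $v'\le0$.
\end{proof}

With $n=N-2$, such a solution therefore satisfies
\begin{equation}\label{ode}
v''+n\cot\theta\,v'+\lambda v+v^q=0\quad\text{in }(0,\pi/2),\qquad
v'(0)=v(\pi/2)=0,
\end{equation}
and $v'(\pi/2)\ne0$ by uniqueness for the Cauchy problem. Define
\begin{gather*}
\alpha=\frac{2n}{q+3},\qquad p=(q+1)\alpha=2(n-\alpha),\\
\delta=p-n-1=\frac{(N-3)(q-q_3)}{q+3},\qquad
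\mu=\alpha+\frac{q-1}{q+1}\,\lambda .
\end{gather*}
Note that $p>n\ge2$.

\begin{proposition}\label{poh}
Let $v$ be a positive solution of \eqref{lambda}, and set
\[
J=\sin^p\theta\,\Big(v'^2+2\alpha\cot\theta\,vv'
+\frac{2}{q+1}\big(\lambda v^2+v^{q+1}\big)\Big),\qquad
\Phi=\sin^p\theta\,\big(\mu-\alpha\delta\cot^2\theta\big).
\]
Then
\begin{equation}\label{id}
J'=-2\Phi\,vv',\qquad J(0)=0,\qquad J(\pi/2)=v'(\pi/2)^2>0 .
\end{equation}
\end{proposition}

\begin{proof}
The values at the endpoints are clear. Differentiating, and
eliminating $v''$ by \eqref{ode}, we get
\begin{align*}
\frac{J'}{\sin^p\theta}={}&(p-2n+2\alpha)\cot\theta\,v'^2
+\Big(\frac{2p}{q+1}-2\alpha\Big)\cot\theta\,
\big(\lambda v^2+v^{q+1}\big)\\
&+2\big(\alpha(p-n-1)\cot^2\theta-\mu\big)vv' .
\end{align*}
The first two coefficients vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{profile}]
The first Dirichlet eigenvalue of $-\Delta'$ on $\Sp$ is $N-1$, with
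eigenfunction $\sigma_1$. A positive solution of \eqref{omega} thus
satisfies $(N-1-\ell)\int\omega\sigma_1=\int\omega^q\sigma_1>0$. Since
$N-1-\ell=(m+1)(N-1-m)$, this gives $q>q_1$.

Next, take $\lambda=\ell=m(m-n)$ in Proposition~\ref{poh}. Then
$\mu=2(m-\alpha)/(q+1)$. As $\alpha-m=m\delta$, we obtain
\[
\Phi=-\delta\,\sin^p\theta\,
\Big(\frac{2m}{q+1}+\alpha\cot^2\theta\Big).
\]
If $q\ge q_3$, then $\Phi\le0$. Because $\omega'\le0$, we would have
$J'\le0$, which is incompatible with $J(0)<J(\pi/2)$. Hence $q<q_3$.

Conversely, let $q_1<q<q_3$. The form $\int(|\nabla'v|^2-\ell v^2)$ is
coercive on $H^1_0(\Sp)$, and this space embeds compactly in
$L^{q+1}$. So the form has a nonnegative minimizer under the
constraint $\|v\|_{L^{q+1}}=1$. By subcritical regularity and the
strong maximum principle, a multiple of it is a positive solution of
\eqref{omega}. Uniqueness is the case $\lambda=\ell$ of
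Theorem~\ref{unique}, proved next.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
For a positive solution $v$, let $E=J+\Phi v^2$; this is the Kwong--Li
energy. By \eqref{id} and $p>2$,
\[
E'=\Phi'v^2,\qquad E(0)=0<E(\pi/2).
\]
Here $\Phi'=\cos\theta\,\sin^{p-3}\theta\,(c_1+c_2\sin^2\theta)$, with
constants $c_1=-\alpha\delta(p-2)\ge0$ and $c_2$, which are not both
zero since $E$ is not constant. So $E'$ has at most one zero in
$(0,\pi/2)$, and can change sign only from positive to negative. It
follows that $E>0$ on $(0,\pi/2]$.

Suppose that $v_1\ne v_2$ are positive solutions, with energies
$E_1,E_2$. Integrating \eqref{ode} against $\sin^n\theta$ gives
$|v_1'-v_2'|(\theta)\le C\int_0^\theta|v_1-v_2|$, so
$v_1(0)\ne v_2(0)$ by Gronwall's lemma. We may assume that
$z=v_2/v_1$ satisfies $z(0)<1$. This quotient extends continuously to
$\pi/2$, with value $v_2'(\pi/2)/v_1'(\pi/2)$. The Wronskian
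\[
D=\sin^n\theta\,(v_1v_2'-v_2v_1')=\sin^n\theta\;v_1^2z'
\]
vanishes at $0$ and $\pi/2$, and
$D'=\sin^n\theta\;v_1v_2(v_1^{q-1}-v_2^{q-1})$ has the sign of $1-z$.
Thus $D$ is initially positive and has a first zero
$\theta_0\in(0,\pi/2]$. On $(0,\theta_0)$ we have $z'>0$, and $D'<0$
somewhere. Hence $z(\theta_0)>1$.

The function $X=z^2E_1-E_2$ satisfies $X(0)=0$ and $X'=2zz'E_1>0$ on
$(0,\theta_0)$, so $X(\theta_0)>0$. But $(v_2,v_2')=z\,(v_1,v_1')$ at
$\theta_0$, so the quadratic terms of $X$ cancel there, leaving
\[
X=\frac2{q+1}\,\sin^p\theta\;v_1^{q+1}\big(z^2-z^{q+1}\big)\le0
\quad\text{at }\theta=\theta_0 .
\]
This contradiction proves the theorem.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{main}.}
Let $\nu$ be the outer unit normal of $\Omega$. After decreasing $a$,
we may assume that $\partial\Omega\cap B_{2a}$ is a graph over the
tangent plane, transversal to the spheres centered at $0$, and that
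\begin{equation}\label{geom}
|x_1|+|x\cdot\nu|\le C|x|^2\quad\text{on }\partial\Omega\cap B_a .
\end{equation}

We shall use the following compactness property. Let $r_j\to0$ and
$c_j>0$, and suppose that the functions $v_j(y)=c_ju(r_jy)$ are
uniformly bounded on each compact subset of $\RR^N\setminus\{0\}$, for
$j$ large. Then:
\begin{itemize}
\item[(C)] \emph{The gradients $\nabla v_j$ are bounded in the same
sense. A subsequence of $(v_j)$ converges locally uniformly in
$\RR^N\setminus\{0\}$, and in $C^1_{\rm loc}(\RR^N_+)$, to a function
that vanishes outside $\RR^N_+$.}
\end{itemize}
Indeed, in $\Omega/r_j$ we have
\begin{equation}\label{scaled}
-\Delta v_j=|y|^{-2}\big(|r_jy|^m u(r_jy)\big)^{q-1}v_j ,
\end{equation}
and the right-hand side is locally bounded by \eqref{bound}. The
boundaries of the sets $\Omega/r_j$, on which $v_j=0$, converge
smoothly to $\{y_1=0\}$ on compact sets. So the local interior and
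boundary estimates
$\|v_j\|_{C^{1,1/2}}\le C(\|v_j\|_\infty+\|\Delta v_j\|_\infty)$ in
$\Omega/r_j$, with the right-hand side taken on a larger annulus, hold
uniformly in $j$ \cite[Theorems 9.11 and 9.13]{GT}. This proves (C).
The choice $c_j=r_j^m$ shows that $|\nabla u|\le C|x|^{-m-1}$ in
$\Omega\cap B_a$.

\medskip
\noindent\textit{Step 1. The limit of $r^mu(r\,\cdot)$.}
Let $w(t,\sigma)=e^{-mt}u(e^{-t}\sigma)$, and let $Q$ be the part of
the cylinder $\RR\times S^{N-1}$ where
$x=e^{-t}\sigma\in\Omega\cap B_a$. In $Q$, the function $w$ and its
full gradient $\nabla w$ are bounded, and
\[
w_{tt}+\Delta'w+\ell w+w^q=(N-2-2m)\,w_t .
\]
Consequently the bounded vector field
\[
Y=w_t\nabla w-\Big(\frac12|\nabla w|^2-\frac\ell2w^2
-\frac{w^{q+1}}{q+1}\Big)\partial_t
\]
satisfies $\dive Y=(N-2-2m)\,w_t^2$. Its flux through the sections
$\{t=T\}$ is bounded. On the lateral boundary of $Q$, with unit normal
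$\tilde\nu$, we have $w=0$ and therefore
$Y\cdot\tilde\nu=\frac12|\nabla w|^2\,\tilde\nu\cdot\partial_t$. The
change of variables is conformal, so
$|\tilde\nu\cdot\partial_t|=|x\cdot\nu|/|x|$, and the area element is
$|x|^{1-N}dS$. By \eqref{geom}, the lateral flux is bounded in
absolute value by $C\int_{\partial\Omega\cap B_a}|x|^{2-N}dS<\infty$.
Since $q\ne q_2$, the divergence theorem gives $w_t\in L^2(Q)$.

By (C), every sequence $r_j\to0$ has a subsequence along which
$r_j^mu(r_jy)$ converges to a solution $v$ of \eqref{pb} in $\RR^N_+$.
As $\int_{Q\cap\{t>T\}}w_t^2\to0$ when $T\to\infty$, the function
$|y|^mv(y)$ is constant along rays. It is thus a nonnegative solution
of \eqref{omega}, which is zero or positive by the strong maximum
principle. By Theorem~\ref{profile}, the relatively compact curve
$t\mapsto w(t,\cdot)$ in $C(S^{N-1})$ can accumulate as $t\to\infty$
only at $0$ or, if $q_1<q<q_3$, at $\omega_0$. Being continuous, it
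converges. The limit $\omega_0$ is case $(ii)$. We assume from now on
that
\begin{equation}\label{small}
|x|^mu(x)\to0\quad\text{as }x\to0 .
\end{equation}

\medskip
\noindent\textit{Step 2. An alternative.}
Put $U(r)=\max_{|x|=r}u(x)$ and $P(y)=y_1^+|y|^{-N}$.

\begin{proposition}\label{alt}
Let $q\ge q_1$ and let $u$ satisfy \eqref{pb} and \eqref{small}. Then
either $u(x)=O(|x|^{1/2})$ as $x\to0$, or $U(r)>0$ for small $r$ and
\begin{equation}\label{poisson}
v_r(y):=\frac{u(ry)}{U(r)}\longrightarrow P(y)\quad\text{as }r\to0,
\end{equation}
with the bounds and the convergence described in {\rm(C)}.
\end{proposition}

\begin{proof}
We may assume that $u\not\equiv0$ in $B_a$. The weight
\[
g(\tau)=\max\{\tau^{1/2},\tau^{1/2-N}\}
\]
satisfies $g(\tau\tau')\le g(\tau)g(\tau')$. Fix $r>0$. Since
$m\le N-1$, the quotient $u(x)/g(|x|/r)$ tends to $0$ as $x\to0$. It
therefore attains a positive maximum over
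$\overline{B_a}\setminus\{0\}$ at some point $x_r$. Writing
$s=s(r)=|x_r|$, we have
\begin{equation}\label{env}
u(x)\le u(x_r)\,\frac{g(|x|/r)}{g(s/r)}\le u(x_r)\,g(|x|/s)
\quad\text{for }0<|x|\le a .
\end{equation}

Suppose first that $s(r)\ge c>0$ along a sequence $r\to0$. For fixed
$x$ and $r<\min\{c,|x|\}$ in this sequence, the first inequality in
\eqref{env} reads $u(x)\le u(x_r)(|x|/s)^{1/2}$. As $u$ is bounded on
$\{c\le|x|\le a\}$, we get $u(x)=O(|x|^{1/2})$.

Otherwise $s(r)\to0$ as $r\to0$. By \eqref{env}, the functions
$\tilde v_r(y)=u(sy)/u(x_r)$ satisfy $\tilde v_r(y)\le g(|y|)$ for
$0<|y|\le a/s$. They take the value $1$ at the unit vector
$y_r=x_r/s$. Let $v$ be any limit given by (C). Then
$0\le v(y)\le g(|y|)$ and $\max_{S^{N-1}}v=1$. By \eqref{scaled} and
\eqref{small}, $v$ is harmonic in $\RR^N_+$, so its odd reflection
$\hat v$ is harmonic in $\RR^N\setminus\{0\}$. For a spherical
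harmonic $\psi$ of degree $k\ge1$, it follows that
\[
\int_{S^{N-1}}\hat v(\rho\sigma)\psi(\sigma)\,d\sigma
=b\rho^k+b'\rho^{2-N-k}
\]
for some constants $b,b'$. This expression is $O(g(\rho))$ on
$(0,\infty)$. Hence $b=0$, and $b'=0$ if $k\ge2$. Since $\hat v$ is
odd in $y_1$, only its component along $\sigma_1$ remains. So $v$ is a
multiple of $P$, and $v=P$ by the normalization.

Thus the whole family $\tilde v_r$ converges to $P$. Then
$P(y_r)\to1$, so $y_r\to e_1$, and
\[
\frac{x_r\cdot\nabla u(x_r)}{u(x_r)}
=y_r\cdot\nabla\tilde v_r(y_r)\longrightarrow\partial_1P(e_1)=1-N .
\]
On the other hand, $x_r$ lies in the open set $\Omega\cap B_a$ for
small $r$. If $s\ne r$, then $g$ is a pure power near $s/r$, and the
vanishing of the radial derivative of $u(x)/g(|x|/r)$ at $x_r$ shows
that the left-hand side equals $\frac12$ or $\frac12-N$. Therefore
$s=r$ for all small $r$. This means that $u(x_r)=U(r)$ and
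$\tilde v_r=v_r$.
\end{proof}

The first alternative gives case $(i)$. It remains to show that
\eqref{poisson} gives case $(iii)$.

\medskip
\noindent\textit{Step 3. The logarithmic rate.}
We use twice the following form of Ces\`aro's lemma: if $f$ is locally
bounded on some interval $(0,r_0]$ and $f(r/2)-f(r)\to L\log2$ as
$r\to0$, then $f(r)/\log\frac1r\to L$.

Let $W(r)=r^{N-1}U(r)$, which is continuous and positive for small
$r$. Taking the maximum over $|y|=\frac12$ in \eqref{poisson}, we find
$W(r/2)/W(r)\to1$. Ces\`aro's lemma for $f=\log W$ gives
\begin{equation}\label{slow}
W(r)=r^{o(1)} .
\end{equation}
But $W(r)=o(r^{N-1-m})$ by \eqref{small}, and $m\le N-1$. Hence
$m=N-1$, that is, $q=q_1$.

Consider the flux
\[
F(r)=\int_{\Omega\cap\partial B_r}
\big(u\,\partial_rx_1-x_1\partial_ru\big)\,dS
=W(r)\int_{S^{N-1}\cap(\Omega/r)}
\sigma_1\big(v_r-\sigma\cdot\nabla v_r\big)\,d\sigma .
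\]
By \eqref{poisson} and bounded convergence,
\begin{equation}\label{flux}
F(r)=\big(NI_1+o(1)\big)W(r).
\end{equation}
With $A_r=\{r/2<|x|<r\}$, Green's formula for $u$ and $x_1$ in
$\Omega\cap A_r$ reads
\[
F(r)-F(r/2)=\int_{\Omega\cap A_r}x_1u^q\,dx
+\int_{\partial\Omega\cap A_r}x_1\,\partial_\nu u\,dS .
\]
Since $(N-1)q=N+1$, the first integral equals
\[
W(r)^q\int_{A_1}y_1v_r^q\,dy=\big(I_2\log2+o(1)\big)W(r)^q .
\]
In the second one, the area is $O(r^{N-1})$, while $x_1=O(r^2)$ by
\eqref{geom} and $|\nabla u|=O(U(r)/r)$ by (C). This integral is
therefore $O(rW(r))$, which is $o(W(r)^q)$ by \eqref{slow}.

By \eqref{flux}, both $F(r)$ and $F(r/2)$ are asymptotic to
$NI_1W(r)$. The mean value theorem now yields
\[
F(r/2)^{1-q}-F(r)^{1-q}\longrightarrow
\frac{(q-1)I_2}{(NI_1)^q}\,\log2 .
\]
Applying Ces\`aro's lemma to $f=F^{1-q}$ and using \eqref{flux} again,
we obtain
\[
\frac{W(r)^{1-q}}{\log\frac1r}\longrightarrow\frac{(q-1)I_2}{NI_1}.
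\]
As $q-1=2/(N-1)$, this says that
$\big(\log\frac1r\big)^{\frac{N-1}2}W(r)\to k_N$. Finally,
$r^{N-1}u(r\sigma)=W(r)v_r(\sigma)$, and $v_r\to\sigma_1^+$ uniformly
on $S^{N-1}$. This is case $(iii)$, and Theorem~\ref{main} is
proved.\qed

\begin{thebibliography}{99}

\bibitem{AKW} W. Ao, S. Katayama, J. Wei, Boundary singularities for
the Lane--Emden equation, arXiv:2611.09221.

\bibitem{Av} P. Aviles, Local behavior of solutions of some elliptic
equations, Comm. Math. Phys. 108 (1987), 177--192.

\bibitem{BN} H. Berestycki, L. Nirenberg, On the method of moving
planes and the sliding method, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{BPV1} M.-F. Bidaut-V\'eron, A.C. Ponce, L. V\'eron, Boundary
singularities of positive solutions of some nonlinear elliptic
equations, C. R. Math. Acad. Sci. Paris 344 (2007), 83--88;
arXiv:math/0611123.

\bibitem{BPV2} M.-F. Bidaut-V\'eron, A.C. Ponce, L. V\'eron, Isolated
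boundary singularities of semilinear elliptic equations, Calc. Var.
Partial Differential Equations 40 (2011), 183--221.

\bibitem{BV} M.-F. Bidaut-V\'eron, L. V\'eron, Nonlinear elliptic
equations on compact Riemannian manifolds and asymptotics of Emden
equations, Invent. Math. 106 (1991), 489--539.

\bibitem{BVi} M.-F. Bidaut-V\'eron, L. Vivier, An elliptic semilinear
equation with source term involving boundary measures: the subcritical
case, Rev. Mat. Iberoamericana 16 (2000), 477--513.

\bibitem{DMP} M. del Pino, M. Musso, F. Pacard, Boundary singularities
for weak solutions of semilinear elliptic problems, J. Funct. Anal.
253 (2007), 241--272.

\bibitem{DM} Y. Dong, S. Ma, Isolated boundary singularities for a
critical semilinear elliptic inequality, arXiv:2612.04052.

\bibitem{GS} B. Gidas, J. Spruck, Global and local behavior of
positive solutions of nonlinear elliptic equations, Comm. Pure Appl.
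Math. 34 (1981), 525--598.

\bibitem{GT} D. Gilbarg, N.S. Trudinger, Elliptic partial differential
equations of second order, 2nd ed., Springer, Berlin, 1983.

\bibitem{KL} M.K. Kwong, Y. Li, Uniqueness of radial solutions of
semilinear elliptic equations, Trans. Amer. Math. Soc. 333 (1992),
339--363.

\bibitem{PR} F. Pacard, T. Rivi\`ere, Linear and nonlinear aspects of
vortices, Birkh\"auser, Boston, 2000.

\bibitem{Pa} P. Padilla, Symmetry properties of positive solutions of
elliptic equations on symmetric domains, Appl. Anal. 64 (1997),
153--169.

\bibitem{Pi} Y. Pinchover, On positive Liouville theorems and
asymptotic behavior of solutions of Fuchsian type elliptic operators,
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 11 (1994), 313--341.

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, Ph. Souplet, Singularity
and decay estimates in superlinear problems via Liouville-type
theorems, I, Duke Math. J. 139 (2007), 555--579.

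\bibitem{SW1} N. Shioji, K. Watanabe, A generalized Poho\v zaev
identity and uniqueness of positive radial solutions of
$\Delta u+g(r)u+h(r)u^p=0$, J. Differential Equations 255 (2013),
4448--4475.

\bibitem{SW2} N. Shioji, K. Watanabe, Uniqueness and nondegeneracy of
positive radial solutions of $\dive(\rho\nabla u)+\rho(-gu+hu^p)=0$,
Calc. Var. Partial Differential Equations 55 (2016), Art.~32.

\bibitem{SZ} L. Song, W. Zou, Boundary singularities for weak
solutions of semilinear elliptic problems throughout the subcritical
range, arXiv:2611.19971.

\bibitem{T} T. Tao, Global regularity of wave maps, I. Small critical
Sobolev norm in high dimension, Internat. Math. Res. Notices (2001),
299--328.

\bibitem{X} J. Xiong, The critical semilinear elliptic equation with
isolated boundary singularities, arXiv:1704.05651.

\bibitem{XY} M. Xu, H. Yang, Isolated singularities of weak solutions
to the Serrin-critical $p$-Laplace equation, arXiv:2610.23045.

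\bibitem{CR} Isolated singularities of the CR Yamabe equation on the
Heisenberg group, preprint, arXiv:2612.23973.

\end{thebibliography}
\end{document}
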